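\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\sSet}{s\mathrm{Set}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\tX}{\mathtt{X}}
\newcommand{\tY}{\mathtt{Y}}
\newcommand{\tZ}{\mathtt{Z}}
\newcommand{\tp}{\mathtt{p}}
\DeclareMathOperator{\rlp}{rlp}
\DeclareMathOperator{\llp}{llp}
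\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Simplicial spaces via zeroth rows]{The Kan--Quillen model structure on simplicial spaces via zeroth rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazel-Gee proved that the $\infty$-category of simplicial spaces carries a proper model structure, cofibrantly generated by the boundary and horn inclusions, whose weak equivalences are the maps inverted by geometric realization. We give a short proof of this theorem. Present a map of simplicial spaces by a Reedy fibration between Reedy fibrant bisimplicial sets, and keep only the vertices of each level. The resulting map of simplicial sets is a fibration, an acyclic fibration, or a weak equivalence exactly when the original map is. Everything in the theorem that is not formal can then be read off from the classical model structure on simplicial sets.
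\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Simplicial spaces and their zeroth rows}

Let $\sS$ be the $\infty$-category of simplicial spaces, and let $\bW$ be the class of maps inverted by geometric realization. Write $I$ for the set of boundary inclusions and $J$ for the set of horn inclusions, regarded as maps of levelwise discrete simplicial spaces. The main theorem of \cite{MG} says that $I$ and $J$ generate a proper model structure on the $\infty$-category $\sS$, with weak equivalences $\bW$. Apart from the small object argument, this comes down to two statements, in which $\rlp$ stands for ``right lifting property'':
\begin{enumerate}
\item[(a)] $\rlp(I) = \bW \cap \rlp(J)$;
\item[(b)] geometric realization preserves pullbacks along maps in $\rlp(J)$.
\end{enumerate}

For simplicial sets, both statements are classical. We reduce to that case by a single construction. Present a simplicial space by a Reedy fibrant bisimplicial set $\tX$, and replace each of its levels by its set of vertices. This leaves a simplicial set $R\tX$, the \bit{zeroth row} of $\tX$. The functor $R$ preserves pullbacks, and it retains all the information relevant to (a) and (b), for the following two reasons.
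\begin{itemize}
\item A lifting property asks that a certain map of spaces be surjective on path components. For a Reedy fibration that map is presented by a Kan fibration, so surjectivity can be tested on vertices. Vertices involve only zeroth rows.
\item The geometric realization is the colimit of the realizations of the rows, and Reedy fibrancy makes all the rows weakly equivalent. So the zeroth row already has the correct realization.
\end{itemize}
These two observations are Proposition~\ref{dictionary}(2) and Lemma~\ref{key}. Each is proved in a few lines.

\subsection{Relation to existing literature}

We know of three earlier approaches to (a) and (b).
\begin{itemize}
\item The proof in \cite{MG} rests on a lemma that realizes homotopy classes of extensions after iterated subdivision. It goes on to construct an $\mathrm{Ex}^\infty$ functor on $\sS$, and it treats the two inclusions in (a) and the statement (b) by separate lifting arguments. None of these steps is needed here.

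\item Lurie studies Kan conditions for simplicial spaces in \cite{Lecture}, and for semisimplicial objects of an $\infty$-topos in \cite[\S A.5]{SAG}. The latter account proves that trivial Kan fibrations realize to equivalences, constructs resolutions by semisimplicial sets, and establishes a version of (b); see \cite[\S 3]{Old} for a recent summary. It is more general than ours, which is specific to simplicial spaces.

\item The shortest earlier route that we know, and the closest to ours, is due to Berwick-Evans, Boavida de Brito, and Pavlov. They show that a Reedy fibration between Reedy fibrant objects is a (trivial) Kan fibration if and only if its \emph{diagonal} is one \cite[Proposition 3.16 and the remark after it]{BEBP}. The plan of translating the whole question to simplicial sets by a single functor should be credited to them. With the diagonal, however, lifting problems against $K \to L$ correspond to lifting problems against $\delta_! K \to \delta_! L$, where $\delta_!$ is the left adjoint of the diagonal. One must therefore prove that $\delta_! K$ is levelwise equivalent to $K$, and then transport lifting problems along these equivalences. Both steps disappear for the zeroth row, whose left adjoint takes $K$ to $K$ itself. In their place we have one explicit lifting problem, solved in \S\ref{sec key}.
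\end{itemize}

That lifting problem is due to Joyal and Tierney. They use it to show that the rows of a Reedy fibrant bisimplicial set are all equivalent \cite[Proposition 2.8]{JT}, on the way to comparing complete Segal spaces with quasicategories by means of the same functor $R$. We include its proof. Our contribution is to show that it yields Mazel-Gee's theorem directly; we have not found this argument in the literature. The functor $R$ does appear in a remark in \cite[\S 7]{MG}, where it is set aside because it forgets homotopical information. That objection is valid for general bisimplicial sets, but Reedy fibrancy removes it (see Example~\ref{constant}).

The formal part of the proof, in \S\ref{sec proof}, consists of Quillen's small object and retract arguments \cite{Quillen}. Their $\infty$-categorical forms can be found in \cite[Proposition 1.4.7]{DAGX} and \cite[\S 3]{MG}. We write them out, so that no result of \cite{MG} is assumed.

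\subsection{Conventions}

We use the foundations of \cite{HTT}. The $\infty$-category of spaces is $\Spc$, and $\sS = \Fun(\bD^{op},\Spc)$. The \bit{geometric realization} functor $|{-}| \colon \sS \to \Spc$ is the colimit over $\bD^{op}$. Being a left adjoint, it preserves colimits. We identify $\sSet$ with the full subcategory of levelwise discrete objects of $\sS$, and we put
\[ I = \{ \partial\Delta^n \to \Delta^n \}_{n \geq 0}, \qquad J = \{ \Lambda^n_k \to \Delta^n \}_{n \geq 1,\ 0 \leq k \leq n} . \]
As in \cite{MG}, typewriter letters denote point-set presentations of $\infty$-categorical objects.

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec defs}, we recall the language of model $\infty$-categories.
\item In \S\ref{sec statement}, we state the theorem and say where each of its parts is verified.
\item In \S\ref{sec aux}, we list the classical facts that we use, and we state the key lemma.
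\item In \S\ref{sec fib}, we prove (a) and (b).
\item In \S\ref{sec proof}, we check the model $\infty$-category axioms.
\item In \S\ref{sec key}, we prove the key lemma.
\end{itemize}

\section{Model $\infty$-categories: definitions}\label{sec defs}

This section recalls the definitions from \cite{MG} that enter into the statement of the theorem. Let $\cM$ be an $\infty$-category.

\begin{defn}\label{def lifting}
For maps $i \colon A \to B$ and $p \colon Y \to Z$ in $\cM$, let
\[ \Sq(i,p) = \hom(A,Y) \times_{\hom(A,Z)} \hom(B,Z) \]
be the space of commutative squares from $i$ to $p$. The \bit{space of lifts} of a square is the fiber over it of the map $\hom(B,Y) \to \Sq(i,p)$. We say that $i$ has the \bit{left lifting property} against $p$, and that $p$ has the \bit{right lifting property} against $i$, if this map is surjective on $\pi_0$. For a class $T$ of maps, $\llp(T)$ and $\rlp(T)$ denote the classes of maps having the respective property against every member of $T$.
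\end{defn}

\begin{rem}\label{closure}
The classes $\llp(T)$ and $\rlp(T)$ contain the equivalences and are closed under composition and retracts. The class $\llp(T)$ is also closed under coproducts, pushouts, and sequential composites. Indeed, a retract of a $\pi_0$-surjection is a $\pi_0$-surjection. For a coproduct or a pushout, each space of lifts is a product of spaces of lifts for the given maps. For a finite or sequential composite, each space of lifts is the limit of a tower that starts at a point and whose maps have nonempty fibers.
\end{rem}

\begin{defn}
A \bit{model structure} on $\cM$ consists of wide subcategories $\bW$, $\bC$, and $\bF$ (the weak equivalences, cofibrations, and fibrations) subject to the following axioms.
\begin{enumerate}
\item[(M1)] $\cM$ has finite limits and finite colimits.
\item[(M2)] $\bW$ has the two-out-of-three property.
\item[(M3)] Each of $\bW$, $\bC$, and $\bF$ is closed under retracts.
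\item[(M4)] $\bC \subset \llp(\bW \cap \bF)$ and $\bW \cap \bC \subset \llp(\bF)$.
\item[(M5)] Every map can be written as $p \circ j$ with $j \in \bC$ and $p \in \bW \cap \bF$, and also with $j \in \bW \cap \bC$ and $p \in \bF$.
\end{enumerate}
It is \bit{proper} if $\bW$ is stable under pushout along cofibrations and under pullback along fibrations. It is \bit{cofibrantly generated} by sets of maps $I$ and $J$ if $\bW \cap \bF = \rlp(I)$, $\bF = \rlp(J)$, and both sets permit the small object argument.
\end{defn}

The last condition asks that the sources of the maps in each set be small relative to the cell attachments from that set. We will verify the stronger condition that the sources are \bit{compact}, meaning that the functors they corepresent preserve all filtered colimits.

\section{The statement of the theorem}\label{sec statement}

From now on, $\bW$, $\bC$, and $\bF$ denote the following classes of maps in $\sS$:
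\[ \bW = \{ f : |f| \text{ is an equivalence} \}, \qquad \bC = \llp(\rlp(I)), \qquad \bF = \rlp(J) . \]

\begin{thm}[{\cite[Theorem 4.4]{MG}}]\label{main}
These classes form a proper model structure on the $\infty$-category $\sS$, which is cofibrantly generated by $I$ and $J$.
\end{thm}

\begin{proof}
The axioms are verified in Proposition~\ref{axioms}. For cofibrant generation, we have $\bF = \rlp(J)$ by definition, $\bW \cap \bF = \rlp(I)$ by Corollary~\ref{cor a}, and compactness of the sources by Lemma~\ref{soa}. The class $\bW$ is stable under all pushouts, because $|{-}|$ preserves them. It is stable under pullback along fibrations, because $|{-}|$ preserves such pullbacks by Corollary~\ref{cor b}.
\end{proof}

\section{Auxiliary results on simplicial and bisimplicial sets}\label{sec aux}

We use three classical facts, which we state here together with the key lemma.

\begin{fact}[{\cite{Quillen}; see \cite[Theorem 1.1 and Proposition 1.2]{JT}}]\label{quillen}
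The category $\sSet$ has a proper model structure whose cofibrations are the monomorphisms and whose weak equivalences are the weak homotopy equivalences. Its fibrations (the Kan fibrations) are the maps in $\rlp(J)$, and its acyclic fibrations are the maps in $\rlp(I)$. In particular, a pullback along a Kan fibration is a homotopy pullback \cite[\S 13.3]{Hirsch}.
\end{fact}

\begin{fact}[{\cite[Example A.2.9.31 and Theorem 4.2.4.1]{HTT}}]\label{type}
For a simplicial set $K$, the space $|K| = \colim_{n} K_n$ is naturally equivalent to the homotopy type of $K$. Thus the functor $|{-}| \colon \sSet \to \Spc$ inverts exactly the weak homotopy equivalences, and it takes homotopy pullback squares to pullback squares.
\end{fact}

\begin{notn}
A bisimplicial set $\tX$ has \bit{levels} $\tX_{n,\bullet}$ and \bit{rows} $\tX_{\bullet,m}$. It \bit{presents} the simplicial space $[n] \mapsto |\tX_{n,\bullet}|$. We write
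\[ R\tX = \tX_{\bullet,0} \]
for its zeroth row. For a simplicial set $K$, let $cK$ be the bisimplicial set with $(cK)_{n,m} = K_n$, which presents $K \in \sS$. Let $M_K \tX$ be the simplicial set with
\[ (M_K \tX)_m = \hom_{\sSet}(K, \tX_{\bullet,m}) . \]
Thus $M_{\Delta^n} \tX = \tX_{n,\bullet}$, and the vertices of $M_K \tX$ are the maps $K \to R\tX$. A map $i \colon K \to L$ of simplicial sets and a map $\tp \colon \tY \to \tZ$ of bisimplicial sets determine a map
\[ \langle i, \tp \rangle \colon M_L \tY \longrightarrow M_K \tY \times_{M_K \tZ} M_L \tZ . \]
We call $\tp$ a \bit{Reedy fibration} if $\langle i, \tp \rangle$ is a Kan fibration for every $i \in I$.
\end{notn}

\begin{fact}[{\cite[Proposition 2.5 and Theorem 2.6]{JT}, \cite[Proposition 4.2.4.4 and Remark 4.2.4.5]{HTT}}]\label{reedy}
Bisimplicial sets form a simplicial model category whose cofibrations are the monomorphisms, whose weak equivalences are the levelwise ones, and whose fibrations are the Reedy fibrations. The mapping complex from $cK$ to $\tX$ is $M_K \tX$, and $\langle i, \tp \rangle$ is a Kan fibration for every monomorphism $i$ and every Reedy fibration $\tp$. Passage to the presented simplicial space is an equivalence from the homotopy coherent nerve of the simplicial category of Reedy fibrant objects to $\sS$.
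\end{fact}

\begin{rem}\label{present}
We record three immediate consequences of Fact~\ref{reedy}.
\begin{enumerate}
\item Every simplicial space $Z$ has a Reedy fibrant presentation $\tZ$. Once $\tZ$ is chosen, every map $Y \to Z$ is presented by a Reedy fibration $\tY \to \tZ$: take any presenting map with fibrant source, and factor it as an acyclic cofibration followed by a fibration.
\item The object $cK$ is Reedy fibrant, since every map of discrete simplicial sets is a Kan fibration. So if $\tX$ is Reedy fibrant and presents $X$, then the Kan complex $M_K \tX$ presents $\hom_{\sS}(K,X)$, naturally in $K$ and $\tX$.
\item A Reedy fibration $\tY \to \tZ$ induces a Kan fibration $M_K \tY \to M_K \tZ$ for every $K$, by the case $i = (\varnothing \to K)$. In particular, it is a levelwise Kan fibration.
\end{enumerate}
\end{rem}

The maps $[m] \to [0]$ induce maps of rows $\tX_{\bullet,0} \to \tX_{\bullet,m}$, and these assemble into a natural map of bisimplicial sets
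\[ \varepsilon \colon cR\tX \longrightarrow \tX . \]
The key lemma concerns this map. Its proof, given in \S\ref{sec key}, uses only the facts above.

\begin{lem}\label{key}
If $\tX$ is Reedy fibrant and presents $X$, then $\varepsilon$ induces an equivalence $|R\tX| \to |X|$.
\end{lem}

\begin{ex}\label{constant}
Let $T$ be a Kan complex. The bisimplicial set all of whose levels equal $T$ presents a simplicial space with realization $|T|$, but its zeroth row is the discrete set $T_0$. Its Reedy fibrant replacement $[n] \mapsto T^{\Delta^n}$ has zeroth row $T$, as the lemma predicts.
\end{ex}

\section{Fibrations and zeroth rows}\label{sec fib}

We now show that $R$ detects weak equivalences and lifting properties, and we deduce (a) and (b).

\begin{prop}\label{dictionary}
Let $\tp \colon \tY \to \tZ$ be a Reedy fibration between Reedy fibrant bisimplicial sets, presenting a map $p \colon Y \to Z$ in $\sS$.
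\begin{enumerate}
\item The map $p$ lies in $\bW$ if and only if $R\tp$ is a weak homotopy equivalence.
\item Let $i \colon K \to L$ be a monomorphism of simplicial sets. Then $p$ has the right lifting property against $i$ in $\sS$ if and only if $R\tp$ has the right lifting property against $i$ in $\sSet$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{key} and the naturality of $\varepsilon$, the maps $|R\tp|$ and $|p|$ are equivalent. This proves (1).

For (2), the pullback in the target of $\langle i, \tp \rangle$ is a homotopy pullback by Remark~\ref{present}(3). So by Remark~\ref{present}(2), the map $\langle i, \tp \rangle$ presents $\hom_{\sS}(L,Y) \to \Sq(i,p)$. Hence $p$ has the lifting property exactly when $\langle i, \tp \rangle$ is surjective on $\pi_0$. Since $\langle i, \tp \rangle$ is a Kan fibration, path lifting shows that this holds exactly when it is surjective on vertices. On vertices it is the map of sets
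\[ \hom(L, R\tY) \longrightarrow \hom(K, R\tY) \times_{\hom(K, R\tZ)} \hom(L, R\tZ) , \]
whose surjectivity is the lifting property for $R\tp$.
\end{proof}

\begin{cor}\label{cor a}
In $\sS$ we have $\rlp(I) = \bW \cap \bF$.
\end{cor}

\begin{proof}
Present a given map $p$ by some $\tp$ as in Proposition~\ref{dictionary}, using Remark~\ref{present}(1). By the proposition, $p \in \rlp(I)$ if and only if $R\tp \in \rlp(I)$, while $p \in \bW \cap \bF$ if and only if $R\tp$ is both a weak homotopy equivalence and a Kan fibration. These two conditions on $R\tp$ agree by Fact~\ref{quillen}.
\end{proof}

\begin{cor}\label{cor b}
If $Y \to Z$ lies in $\bF$, then for every map $X \to Z$ in $\sS$ the natural map $|X \times_Z Y| \to |X| \times_{|Z|} |Y|$ is an equivalence.
\end{cor}

\begin{proof}
Present the two maps by Reedy fibrations $\tX \to \tZ \leftarrow \tY$ with $\tZ$ Reedy fibrant. The strict pullback $\tP = \tX \times_{\tZ} \tY$ is Reedy fibrant. It is a homotopy pullback in each level by Remark~\ref{present}(3), so it presents $X \times_Z Y$. By Lemma~\ref{key} and the naturality of $\varepsilon$, the two squares
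\[
\begin{tikzcd}
{|R\tP|} \arrow{r} \arrow{d} & {|R\tY|} \arrow{d} \\
{|R\tX|} \arrow{r} & {|R\tZ|}
\end{tikzcd}
\qquad \text{and} \qquad
\begin{tikzcd}
{|X \times_Z Y|} \arrow{r} \arrow{d} & {|Y|} \arrow{d} \\
{|X|} \arrow{r} & {|Z|}
\end{tikzcd}
\]
are equivalent. Now $R\tP = R\tX \times_{R\tZ} R\tY$, and $R\tY \to R\tZ$ is a Kan fibration by Proposition~\ref{dictionary}(2). So the left square is a pullback by Facts~\ref{quillen} and~\ref{type}.
\end{proof}

\section{The proof of the model $\infty$-category axioms}\label{sec proof}

What remains of Theorem~\ref{main} is formal. We begin with the small object argument.

\begin{lem}\label{soa}
Let $S$ be either $I$ or $J$. The sources and targets of the maps in $S$ are compact in $\sS$. Every map $f \colon X \to Z$ in $\sS$ factors as $p \circ j$ with $p \in \rlp(S)$ and $j \in \llp(\rlp(S))$. When $S = J$, we may also arrange that $j \in \bW$.
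\end{lem}

\begin{proof}
The object $\Delta^n$ is compact, since it corepresents evaluation at $[n]$. A finite simplicial set is built from $\varnothing$ by finitely many pushouts along boundary inclusions. These remain pushouts in $\sS$, because in each level they are pushouts of sets along injections. Compact objects are closed under finite colimits, so by induction on dimension every finite simplicial set is compact.

Put $X^0 = X$ and $p^0 = f$. Given $p^k \colon X^k \to Z$, choose one square in each path component of $\Sq(s,p^k)$, for each $s \in S$. Use these squares to form the pushout $X^k \to X^{k+1}$ of the coproduct of the corresponding maps $s$, with its induced map $p^{k+1} \colon X^{k+1} \to Z$. By construction, the image in $\Sq(s,p^{k+1})$ of any point of $\Sq(s,p^k)$ admits a lift. Let
\[ X \xrightarrow{\ j\ } \colim_k X^k \xrightarrow{\ p\ } Z \]
be the resulting factorization. By compactness, and because filtered colimits commute with pullbacks in $\Spc$, we have $\Sq(s,p) \simeq \colim_k \Sq(s,p^k)$. Thus every square from $s$ to $p$ comes from a finite stage, and so $p \in \rlp(S)$.

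The map $j$ is a sequential composite of pushouts of coproducts of maps in $S$, so it lies in $\llp(\rlp(S))$ by Remark~\ref{closure}. The class $\bW$ is closed under the same operations, because $|{-}|$ preserves colimits. It contains $J$, because horns and simplices are weakly contractible. Hence $j \in \bW$ when $S = J$.
\end{proof}

\begin{prop}\label{axioms}
The classes $\bW$, $\bC$, and $\bF$ are wide subcategories of $\sS$ satisfying \textup{(M1)--(M5)}.
\end{prop}

\begin{proof}
As a presheaf $\infty$-category, $\sS$ is bicomplete. The class $\bW$ is the preimage of the equivalences under a functor, so it is a wide subcategory that has the two-out-of-three property and is closed under retracts. The classes $\bC$ and $\bF$ are wide subcategories closed under retracts by Remark~\ref{closure}. This gives (M1)--(M3).

By Corollary~\ref{cor a}, we have $\bW \cap \bF = \rlp(I)$, and hence $\bC = \llp(\bW \cap \bF)$. This is the first half of (M4), and Lemma~\ref{soa} for $S = I$ then gives the first half of (M5). For $S = J$, the lemma writes any map $f$ as $p \circ j$ with $p \in \bF$ and $j \in \bW \cap \llp(\bF)$. Since $\llp(\bF) \subset \llp(\bW \cap \bF) = \bC$, this is the second half of (M5).

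Finally, suppose that $f \colon X \to Z$ lies in $\bW \cap \bC$, and factor it in this last way. Then $p \in \bW \cap \bF$ by two-out-of-three, so there is a lift in the square
\[
\begin{tikzcd}
X \arrow{r}{j} \arrow{d}[swap]{f} & Y \arrow{d}{p} \\
Z \arrow{r}[swap]{\mathrm{id}} \arrow[dashed]{ru} & Z .
\end{tikzcd}
\]
The lift exhibits $f$ as a retract of $j$. Therefore $f \in \llp(\bF)$, which is the second half of (M4).
\end{proof}

\section{The proof of Lemma~\ref{key}}\label{sec key}

We finish by proving the key lemma. The first paragraph below is the argument of \cite[Proposition 2.8]{JT}.

\begin{proof}[Proof of Lemma~\ref{key}]
On the $m$th row, $\varepsilon$ is the map $\varepsilon_m \colon \tX_{\bullet,0} \to \tX_{\bullet,m}$ induced by $[m] \to [0]$. It has a retraction $r \colon \tX_{\bullet,m} \to \tX_{\bullet,0}$, induced by the initial vertex $[0] \to [m]$. The two lifting problems of simplicial sets
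\[
\begin{tikzcd}
\partial\Delta^n \arrow{r} \arrow{d} & \tX_{\bullet,m} \arrow{d}{r} \\
\Delta^n \arrow{r} \arrow[dashed]{ru} & \tX_{\bullet,0}
\end{tikzcd}
\qquad \text{and} \qquad
\begin{tikzcd}
\Delta^0 \arrow{r} \arrow{d} & \tX_{n,\bullet} \arrow{d} \\
\Delta^m \arrow{r} \arrow[dashed]{ru} & M_{\partial\Delta^n} \tX
\end{tikzcd}
\]
are the same: each consists of compatible elements of $\tX_{n,0}$ and $\hom(\partial\Delta^n, \tX_{\bullet,m})$, and asks for an element of $\tX_{n,m}$ restricting to both. The second always has a solution, since its left map is an acyclic cofibration and its right map is a Kan fibration by Reedy fibrancy. So $r$ is an acyclic fibration, and its section $\varepsilon_m$ is a weak homotopy equivalence.

For any bisimplicial set $\tY$ presenting a simplicial space $Y$, interchanging colimits in $\Spc$ gives natural equivalences
\[ |Y| \simeq \colim_n \colim_m \tY_{n,m} \simeq \colim_m \colim_n \tY_{n,m} \simeq \colim_m |\tY_{\bullet,m}| . \]
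Apply this to the source and target of $\varepsilon$. It identifies the map $|R\tX| \to |X|$ with the colimit over $m$ of the equivalences $|\varepsilon_m|$, and so this map is an equivalence.
\end{proof}

\end{document}
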